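\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{nar}[theorem]{Notation and Remarks}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\cO{\mathcal O}
\def\cE{\mathcal E}
\def\cA{\mathcal A}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cZ{\mathcal Z}
\def\fg{\mathfrak g}
\def\fm{\mathfrak m}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}

\title[Torelli theorems for zero loci]{Torelli theorems for zero loci of vector bundles of high degree}
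\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a vector bundle of rank $r$ on a smooth complex projective
variety $Y$ of dimension at least $r+2$, and let $\cO_Y(1)$ be very
ample. We study the period map for zero loci of sections of $E(d)$ when
$d$ is large.

We first prove that the infinitesimal variation of Hodge structure of
\emph{every} transversal zero locus $X$ determines $X$, and even
determines $Y$, the bundle $E(d)$ and the section. We deduce that a very
general zero locus is determined by the rational Hodge structure on its
middle cohomology. No condition is placed on $E$ or on the canonical
bundle of $Y$. In particular, the generic Torelli theorem for
hypersurface sections of large degree, proved by Green when $K_Y$ is very
ample, holds on all smooth projective varieties of dimension at least
three.
\end{abstract}

\maketitle
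\tableofcontents

\section{Introduction}

\noindent A basic question of Hodge theory, going back to Griffiths, is
whether a general member of a family of varieties can be recovered from
its periods. For hypersurfaces in projective space, Donagi \cite{D} gave
an affirmative answer outside a few series of degrees, and these series
were taken up later (cf. \cite{CG}, \cite{V}, \cite{LZ}). Green \cite{G}
considered sufficiently ample hypersurfaces in an arbitrary smooth
projective variety $Y$. He proved the infinitesimal Torelli theorem in
general, and the generic Torelli theorem when $K_Y$ is very ample. In
higher codimension, Flenner \cite{F} proved the infinitesimal Torelli
theorem for zero loci of sufficiently ample vector bundles. Generic and
variational Torelli theorems were obtained by Terasoma \cite{T} and Konno
\cite{K} for complete intersections in projective space, under
restrictions on the degrees. For hypersurfaces in abelian and toric
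varieties there are further infinitesimal results (cf. \cite{B},
\cite{Gi}). These works leave open the generic Torelli problem for zero
loci of high degree in an arbitrary variety. We solve it here whenever the
zero locus has dimension at least two.

We work over $\C$. A \textit{triple of type $(m,r)$} consists of a smooth
connected projective variety $Y$ of dimension $m$, a very ample line
bundle $\cO_Y(1)$, and a vector bundle $E$ of rank $r\ge1$. We always
assume that
\[
n:=m-r\ge 2 .
\]
Put $\cE=E(d)$ and $T=H^0(Y,\cE)$. Let $U\subset T$ be the open set of
sections that are transversal to the zero section. For $s\in U$ with zero
locus $X=X_s$, the differential of the period map is a linear map
\[
\nabla: T\longrightarrow \bigoplus_{p+q=n}
\Hom\big(H^{p,q}(X),H^{p-1,q+1}(X)\big),\qquad v\longmapsto\nabla_v .
\]
By the \textit{infinitesimal variation of Hodge structure} at $s$ we mean
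the graded vector space $\bigoplus_{p+q=n}H^{p,q}(X)$ together with the
space of operators $\nabla(T)$. An isomorphism of two such objects is a
graded linear isomorphism that conjugates one space of operators onto the
other. The polarization is not part of the data.

The first result is a variational Torelli theorem without any genericity
assumption.

\begin{theorem}\label{thm:var}
Let $(Y,\cO_Y(1),E)$ and $(Y',\cO_{Y'}(1),E')$ be triples of type
$(m,r)$. There is an integer $d_0$ such that the following holds for
$d\ge d_0$. If transversal sections $s$ of $E(d)$ and $s'$ of $E'(d)$ have
isomorphic infinitesimal variations of Hodge structure, then there are
isomorphisms
\[
\gamma:Y\to Y'\quad\mbox{and}\quad \chi:\gamma^*(E'(d))\to E(d)
\]
with $\chi(\gamma^*s')=s$. In particular, $\gamma(X_s)=X_{s'}$.
\end{theorem}

The proof is completed in $\S$ \ref{sect5}.

The only information we use is the space of quadratic relations among the
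commuting operators $\nabla_v$. For linear forms $u_0,u_1$ and sections
$h,h'$ of $E(d-1)$, it contains the quadric
\begin{equation}\label{eq:quadric}
(u_0h)\cdot(u_1h')-(u_0h')\cdot(u_1h)\in\Sym^2T
\end{equation}
of rank at most four. Quadrics of this kind were used in \cite{D} and
\cite{CG} to recognize a polynomial structure, after the symmetrizer lemma
had produced a piece of the Jacobian ring of lower degree. That descent
relies on the canonical bundle. When $K_Y$ is trivial, for example, it
gives nothing new.

We therefore stay in degree $d$. The relations \eqref{eq:quadric} say that
multiplication by $u_1/u_0$ is a symmetrizer which is defined only on a
subspace of $T$, of codimension $O(d^{m-1})$. Subspaces of this form also
appear in Voisin's proof that certain polynomial structures are rigid
\cite[\S1]{V}. Our main step is a converse: every symmetrizer defined on
such a large subspace is multiplication by a rational function, up to an
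error of bounded rank (Theorem \ref{thm:sym}). This recovers the function
field of $Y$, and then $Y$ and $E(d)$.

Let $\Aut(Y,\cE)$ be the group of pairs consisting of an automorphism
$\gamma$ of $Y$ and an isomorphism $\gamma^*\cE\cong\cE$. The second
result is the generic Torelli theorem.

\begin{theorem}\label{thm:gen}
Let $(Y,\cO_Y(1),E)$ be a triple of type $(m,r)$ and let $d$ be
sufficiently large. Let $s\in U$ be very general and let $s'\in U$ be
arbitrary. If the rational Hodge structures $H^n(X_s,\Q)$ and
$H^n(X_{s'},\Q)$ are isomorphic, then $s$ and $s'$ lie in the same orbit
of $\Aut(Y,\cE)$.
\end{theorem}

This is also proved in $\S$ \ref{sect5}, where we specialize it to
hypersurface sections and complete intersections.

\begin{remark}
The image of $H^n(Y)$ in $H^n(X)$ is a constant direct summand of the
variation of Hodge structure. Removing it does not change the linear or
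quadratic relations among the $\nabla_v$. Hence both theorems hold, with
the same proofs, for the variable cohomology
$H^n(X)/\operatorname{im}H^n(Y)$.
\end{remark}

In $\S$ \ref{sect2} we describe the relations among the $\nabla_v$ by
means of a Jacobian ideal. The symmetrizer theorem is proved in $\S$
\ref{sect3}, and in $\S$ \ref{sect4} we use it to reconstruct $Y$ and
$\cE$. The section $s$ is recovered in $\S$ \ref{sect5}. Some questions
that the method leaves open are collected in $\S$ \ref{sect6}.

\section{The Jacobian ideal of a zero locus}\label{sect2}

\noindent Here we translate the Hodge-theoretic data into algebra. The
methods of this section are those of \cite{G} and \cite{F}. We give proofs
because we need statements that are uniform in $s$ over a long range of
degrees.

\begin{nar}\label{nar}
Fix a triple $(Y,\cO_Y(1),E)$ and a section $s\in U$. Note that $m\ge3$.

\smallskip\noindent (1) The word \textit{bounded} and the symbol
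$O(\cdot)$ refer to constants that are independent of $d$ and $s$. They
may depend on the triples and on the constants implicit in the hypotheses
of a statement. We always take $d$ large in terms of these data.

\smallskip\noindent (2) Put
\[
M^k_b=H^0\big(Y,(\Sym^kE)(b)\big),\qquad S_b=M^0_b .
\]
Thus $T=M^1_d$, and $M=\bigoplus M^k_b$ is a bigraded domain. The product
of two subspaces of $M$ means the span of the products of their elements.

\smallskip\noindent (3) We will twist finitely many bundles $F$, obtained
from $E$ and $T_Y$ by tensor operations and independent of $d$. Fix
$a\ge1$ such that, for all of them and all $j,j'\ge a$,
\begin{itemize}
\item $F(j)$ is globally generated and has no higher cohomology;
\item $H^i(Y,F(-j))=0$ for $i<m$;
\item $H^0(F(j))\otimes H^0(F'(j'))\to H^0((F\otimes F')(j+j'))$ is
surjective.
\end{itemize}
Fix $e_1,\ldots,e_r\in M^1_a$ forming a basis at the generic point of $Y$.

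\smallskip\noindent (4) Fix $x_0,\ldots,x_m\in S_1$ without common zero.
The Koszul complex of $x_0^\rho,\ldots,x_m^\rho$ gives
\begin{equation}\label{eq:gen}
H^0(F(j))=\sum_i x_i^\rho\, H^0(F(j-\rho))
\quad\mbox{if}\quad j-(m+1)\rho\ge a .
\end{equation}
For $0\le j\le d$, write $j=\rho_1+\cdots+\rho_{2m}$ with parts differing
by at most one. Let $\Pi_j\subset S_j$ be the set of products
$x_{i_1}^{\rho_1}\cdots x_{i_{2m}}^{\rho_{2m}}$. It has at most
$(m+1)^{2m}$ elements, and $m\rho_l\le d/2+m$ for all $l$.

\smallskip\noindent (5) The Koszul resolution of $\cO_X$ has terms
$(\bigwedge^iE^*)(-id)$ with $0\le i\le r\le m-2$. Together with (3), it
yields the following.
\begin{enumerate}
\item[(a)] If $j\ge rd+a$, then $F(j)|_X$ has no higher cohomology and
$H^0(Y,F(j))\to H^0(X,F(j))$ is surjective.
\item[(b)] If $j\le d-a$, then $H^0(Y,F(j))\to H^0(X,F(j))$ is bijective.
In particular, $X$ is irreducible.
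\item[(c)] If $j\le-a$, then $H^0(X,F(j))=H^1(X,F(j))=0$.
\item[(d)] If $j\le 2d-a$, then contraction with $s$ maps
$H^0(Y,E^*\otimes F(j-d))$ bijectively onto
$H^0(Y,\mathcal I_X\otimes F(j))$.
\end{enumerate}

\smallskip\noindent (6) The complex $ds:T_Y|_X\to\cE|_X$ is a resolution
of $T_X$. Its exterior powers are resolutions
\begin{equation}\label{eq:res}
0\to\textstyle\bigwedge^kT_X\to\bigwedge^kT_Y|_X\to\cdots\to
(T_Y\otimes\Sym^{k-1}\cE)|_X\xrightarrow{\,ds\,}\Sym^k\cE|_X\to0 .
\end{equation}
For a line bundle $B$ on $Y$, a section of the last term twisted by $B$ is
a cocycle of degree $k$. Taking its class defines
\[
\kappa:H^0(Y,\Sym^k\cE\otimes B)\longrightarrow
H^k\big(X,\textstyle\bigwedge^kT_X\otimes B\big).
\]
The resolutions \eqref{eq:res} form a differential graded algebra, so
$\kappa$ is multiplicative. On $T$ it is the Kodaira--Spencer map. The
\textit{Jacobian ideal} $J=\bigoplus J^k_b\subset M$ is the kernel of
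$\kappa$, where we take $B=\cO_Y(b-kd)$ on $M^k_b$.

\smallskip\noindent (7) Let $\cA$ be the sheaf of differential operators
on $\cE$ of order at most one with scalar symbol. It is an extension of
$T_Y$ by $E^*\otimes E$, and $\fg=H^0(Y,\cA)$ is the Lie algebra of
$\Aut(Y,\cE)$.
\end{nar}

The goal of the section is the following description.

\begin{theorem}\label{thm:rel}
{\rm (1)} The kernel of $\nabla$ is $J^1_d$. It has bounded dimension, and
$D\mapsto Ds$ is a bijection $\fg\to J^1_d$.

\noindent{\rm (2)} For $v_i,w_i\in T$, we have
$\sum_i\nabla_{v_i}\nabla_{w_i}=0$ if and only if
$\sum_iv_iw_i\in J^2_{2d}$.
\end{theorem}

We need two lemmas. Put $\omega=K_Y\otimes\det\cE$, so that
$\omega|_X=K_X$, and put
\[
P^k_b=H^0\big(Y,\Sym^{n-k}\cE\otimes\omega^{2}(kd-b)\big).
\]
This is the space of sections of a fixed bundle twisted by $(m+r)d-b$.

\begin{lemma}\label{lem:dual}
{\rm (1)} Let $k\in\{1,2\}$ and $b\le(k+1)d-a$. Then $G\in M^k_b$ lies in
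$J$ if and only if $\kappa(GP^k_b)=0$. Moreover,
$H^{k-1}(X,\bigwedge^kT_X(b-kd))=0$.

\noindent{\rm (2)} Let $G\in M^2_b$, where $b\le3d-a$ and
$b+(m+1)\rho\le(m+1)d-a$. If $x_i^\rho G\in J$ for all $i$, then $G\in J$.

\noindent{\rm (3)} Let $v\in M^1_b$, where $b\le2d-a$, and let
$a\le j\le d$. If $vM^1_j\subset J$, then $v\in J$.
\end{lemma}

\begin{proof}
(1) By Serre duality, $H^i(X,\bigwedge^kT_X(b-kd))$ is dual to
\[
H^{n-i}\big(X,\textstyle\bigwedge^{n-k}T_X\otimes\omega^2(kd-b)\big).
\]
Resolve the latter sheaf by \eqref{eq:res}. Every term of the resolution
is of the form $F(j)|_X$ with $j\ge(2r+k)d-b\ge rd+a$, so it is acyclic by
\ref{nar}.(5a). Hence the cohomology in degree $n-k+1$ vanishes, and
$\kappa$ maps $P^k_b$ onto the cohomology in degree $n-k$. Both assertions
follow.

(2) and (3) follow from (1). Indeed,
$P^2_b=\sum_ix_i^\rho P^2_{b+\rho}$ by \eqref{eq:gen}, and
$P^1_b=M^1_jP^2_{b+j}$ by \ref{nar}.(3).
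\end{proof}

\begin{lemma}\label{lem:low}
Let $k\in\{1,2\}$ and $b\le2d-a$. Then $G\in M^k_b$ lies in $J$ if and
only if $G|_X=ds(\theta)$ for some
\[
\theta\in H^0\big(Y,(T_Y\otimes\Sym^{k-1}E)(b-d)\big),
\]
and this $\theta=\theta(G)$ is unique. Moreover, $J^k_b=0$ if $b\le d-a$,
and in general $\dim J^k_b=O((|b-d|+1)^m)$.
\end{lemma}

\begin{proof}
By \ref{nar}.(5b), it is enough to find $\theta$ on $X$ and to prove
uniqueness there. For $k=1$ this follows from the normal sequence, since
$H^0(X,T_X(b-d))=0$ by Lemma \ref{lem:dual}.(1).

For $k=2$, let $\mathcal N$ be the kernel of the last map in
\eqref{eq:res}. It is the quotient of $\bigwedge^2T_Y|_X$ by
$\bigwedge^2T_X$. By \ref{nar}.(5c) and Lemma \ref{lem:dual}.(1), we have
$H^0(\mathcal N(b-2d))=0$, and $H^1(\mathcal N(b-2d))$ injects into
$H^2(\bigwedge^2T_X(b-2d))$. This proves the first assertion.

If $\theta(G)=0$, then $G$ vanishes on $X$. So \ref{nar}.(5d) gives
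\[
\dim J^k_b\le h^0\big((T_Y\otimes\Sym^{k-1}E)(b-d)\big)
+h^0\big((E^*\otimes\Sym^kE)(b-d)\big),
\]
which implies the remaining assertions.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:rel}.} We start with (2). By
Griffiths' formula, $\nabla_v$ is contraction with $\kappa(v)$. Hence
$\sum\nabla_{v_i}\nabla_{w_i}$ is, up to sign, contraction with
$\kappa(G)$, where $G=\sum v_iw_i$. It therefore vanishes if $G\in J$.
Conversely, if it vanishes on $H^{n,0}(X)$, then
$\kappa(G\cdot H^0(Y,\omega))=0$. Since
\[
P^2_{2d}=H^0(Y,\omega)\cdot H^0(Y,\Sym^{n-2}\cE\otimes\omega),
\]
Lemma \ref{lem:dual}.(1) gives $G\in J$.

(1) Clearly $J^1_d\subset\ker\nabla$. If $\nabla_v=0$, then $vT\subset J$
by (2), and $v\in J$ by Lemma \ref{lem:dual}.(3). The dimension is bounded
by Lemma \ref{lem:low}.

If $D$ has symbol $\theta$, then $Ds|_X=ds(\theta)$. For $0\le t\le d-a$,
the map $H^0(\cA(t))\to J^1_{d+t}$, $D\mapsto Ds$, is thus well defined,
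and it is injective by Lemma \ref{lem:low} and \ref{nar}.(5d). The same
two facts show that it is surjective if $t\ge a$, because then every
symbol lifts to $\cA(t)$. Now let $v\in J^1_d$ and write $x_i^av=D_is$.
Injectivity gives $x_j^aD_i=x_i^aD_j$. So the operators $D_i/x_i^a$ glue
to an element $D\in\fg$ with $Ds=v$. \qed

\section{Symmetrizers on large subspaces}\label{sect3}

\noindent The dimension of $T$ has order $d^m$. In this section we
classify the symmetrizers whose domain has codimension $O(d^{m-1})$. It is
convenient to allow linear relations instead of linear maps.

\begin{theorem}\label{thm:sym}
Let $\Gamma\subset T\times T$ be a linear subspace whose first projection
has codimension $O(d^{m-1})$ in $T$. Suppose that
\begin{equation}\label{eq:sym}
wv'-vw'\in J\quad\mbox{for all}\quad (v,w),(v',w')\in\Gamma .
\end{equation}
Then there is $\psi\in\C(Y)$, with polar divisor of bounded degree, such
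that
\[
\Gamma_\psi:=\{(v,w)\in\Gamma\mid w=\psi v\}
\]
has bounded codimension in $\Gamma$.
\end{theorem}

We first estimate fixed divisors, and then annihilators, of large
subspaces.

\begin{lemma}\label{lem:fixed}
{\rm (1)} There is a constant $c>0$ such that, if $j\ge1$ and
$0\ne W\subset S_j$ has fixed divisor $Q$, then
$\codim W\ge c\min(\deg Q,j)\,j^{m-1}$.

\noindent{\rm (2)} For every effective divisor $Q$ on $Y$ there is
$0\neq q\in S_{\deg Q}$ with $Q\le\operatorname{div}(q)$.
\end{lemma}

\begin{proof}
(1) The codimension is at least $h_Q(j)$, where $h_Q$ is the Hilbert
function of the scheme $Q$ in the embedding given by $\cO_Y(1)$. For a
general hyperplane $H$ we have $h_Q(i)-h_Q(i-1)\ge h_{Q\cap H}(i)$. After
$m-1$ such sections we reach a finite scheme of length $\deg Q$, whose
Hilbert function in degree $i$ is at least $\min(\deg Q,i+1)$. Therefore
\[
h_Q(j)\ge\sum_{i=0}^j\binom{j-i+m-2}{m-2}\min(\deg Q,i+1).
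\]
The terms with $i\ge j/2$ give the estimate.

(2) The finite map $(x_0:\cdots:x_m):Y\to\P^m$ sends a prime divisor to a
hypersurface of no larger degree. Pull back the equations of these
hypersurfaces, take their product with the multiplicities of $Q$, and
adjust the degree by a power of $x_0$.
\end{proof}

\begin{lemma}\label{lem:ann}
Let $1\le t\le\sqrt d$, $d/3\le j\le d$ and $b=d+O(t)$. Let $W\subset S_j$
have codimension $O(td^{m-1})$, and put
\[
A=\{G\in M^2_b\mid GW^2\subset J\}.
\]
Then $\dim A=O(t^m)$. If $W$ has bounded codimension, then $A\subset J$.
\end{lemma}

\begin{proof}
Put $j_1=\lfloor d/10\rfloor$ and
$W_1=\{g\in S_{j_1}\mid \Pi_{j-j_1}g\subset W\}$. We have
$\codim W_1\le(m+1)^{2m}\codim W$. So $W_1\ne0$, and its fixed divisor $Q$
has degree $O(t)$ by Lemma \ref{lem:fixed}. If $W$ has bounded
codimension, then $Q=0$.

Let $G\in A$ and $g\in W_1$. Then $\pi\pi'g^2G\in J$ for all
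$\pi,\pi'\in\Pi_{j-j_1}$, and these elements have degree at most
$3d+O(\sqrt d)$. We remove the $4m$ factors $x_i^\rho$ of $\pi\pi'$ one
after another by Lemma \ref{lem:dual}.(2). This is allowed, since
$\rho\ge d/(10m)$ and $m\rho\le d/2+m$, so that the degree $b'$ left after
each removal satisfies
\[
b'\le3d-a\quad\mbox{and}\quad
b'+(m+1)\rho\le\tfrac72d+O(\sqrt d)\le(m+1)d-a .
\]
Hence $g^2G\in J$.

For $g,g'\in W_1$, the element $g^2g'^2G$ has degree less than $2d-a$. The
uniqueness in Lemma \ref{lem:low} gives
$g'^2\theta(g^2G)=g^2\theta(g'^2G)$. Thus the rational section
$\theta_0=\theta(g^2G)/g^2$ does not depend on $0\neq g\in W_1$, and its
poles are bounded by $2Q$. Choose $0\neq q\in S_{2\deg Q}$ with
$2Q\le\operatorname{div}(q)$. Then $q\theta_0$ is regular. Since $X$ is
irreducible and $g|_X\ne0$ by \ref{nar}.(5b), we get
$qG|_X=ds(q\theta_0)$. So multiplication by $q$ embeds $A$ in
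$J^2_{b+2\deg Q}$. Both assertions now follow, the first from Lemma
\ref{lem:low}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:sym}.} Let $W$ be the first
projection of $\Gamma$. Choose a linear map $\tau:W\to T$ whose graph lies
in $\Gamma$, and put $\rho=\lfloor\sqrt d\rfloor$.

\medskip\noindent{\bf Step 1.} \textit{The map $\tau$ nearly commutes with
$(x_i/x_0)^\rho$.} Fix $i$, and write $y=x_i^\rho$, $z=x_0^\rho$. On the
space $W_i=\{v\in M^1_{d-\rho}\mid yv,zv\in W\}$ define
\[
\delta(v)=z\,\tau(yv)-y\,\tau(zv)\in M^1_{d+\rho}.
\]
We claim that $N_i:=\ker\delta$ has codimension $O(d^{m-1})$ in
$M^1_{d-\rho}$.

Apply \eqref{eq:sym} to $yv,zv'$ and to $zv,yv'$, and subtract. This gives
\[
\delta(v)v'+v\,\delta(v')\in J\quad\mbox{for all}\quad v,v'\in W_i .
\]
Let $e$ be one of $e_1,\ldots,e_r$. The space
$W_e=\{g\in S_{d-\rho-a}\mid ge\in W_i\}$ has codimension $O(d^{m-1})$. On
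it, the trilinear map
\[
(g,g',g'')\longmapsto e\,\delta(ge)\,g'g''\pmod J
\]
is skew in the first two arguments and symmetric in the last two. Hence it
is zero, that is, $e\,\delta(ge)W_e^2\subset J$. By Lemma \ref{lem:ann}
with $t=\sqrt d$, the map $g\mapsto\delta(ge)$ has rank $O(d^{m/2})$,
which is $O(d^{m-1})$. Finally, $\bigoplus_lS_{d-\rho-a}e_l$ has
codimension $O(d^{m-1})$ in $M^1_{d-\rho}$. This proves the claim.

\medskip\noindent{\bf Step 2.} \textit{Construction of $\psi$.} Put
$l=\lfloor3d/(5\rho)\rfloor$ and $R=l\rho$, so that
$R=\frac35d-O(\sqrt d)$. Let $N\subset M^1_{d-R}$ consist of all $v$ such
that
\[
x_i^{j\rho}x_0^{(l-1-j)\rho}\,v\in N_i
\quad\mbox{for}\quad 1\le i\le m,\ 0\le j<l .
\]
By Step 1, $N$ has codimension $O(d^{m-1/2})$. For $v\in N$, these
conditions show that $\tau(x_i^Rv)/x_i^R$ does not depend on $i$. It is
therefore a regular section $\sigma(v)\in M^1_{d-R}$. By \eqref{eq:sym},
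\[
x_i^Rx_j^R\big(\sigma(v)v'-v\,\sigma(v')\big)\in J
\quad\mbox{for all $i,j$ and all $v,v'\in N$}.
\]
Since $m\ge3$, we have
\begin{equation}\label{eq:R}
(2d-R)+(m+1)R\le\big(2+\tfrac35m\big)d\le(m+1)d-a .
\end{equation}
Two applications of Lemma \ref{lem:dual}.(2) thus give
$\sigma(v)v'-v\sigma(v')\in J^2_{2d-2R}$. This space is zero by Lemma
\ref{lem:low}. Hence $\psi=\sigma(v)/v$, an element of the fraction field
of $M$, is independent of $0\ne v\in N$.

If $r=1$, then $\psi\in\C(Y)$. If $r\ge2$, a count of codimensions gives
$g\ne0$ with $v=ge_1\in N$ and $v'=ge_2\in N$. At the generic point of
$Y$, these are independent linear forms in a polynomial ring over $\C(Y)$.
So $v$ divides the linear form $\sigma(v)$, and again $\psi\in\C(Y)$.

\medskip\noindent{\bf Step 3.} \textit{Reduction of the error.} Let
$1\le t\le\sqrt d$ and $\frac25d\le j\le d$. Suppose that a subspace
$V\subset M^1_j$ of codimension $O(td^{m-1})$ satisfies
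\begin{equation}\label{eq:boot}
\psi V\subset M^1_j\quad\mbox{and}\quad (w-\psi v)V\subset J
\ \mbox{ for all }(v,w)\in\Gamma .
\end{equation}
We claim that the polar divisor of $\psi$ then has degree $O(t)$, and that
$\Gamma_\psi$ has codimension $O(t^m)$ in $\Gamma$.

Put $V_1=\{g\in S_{j-a}\mid ge_1\in V\}$. The poles of $\psi$ are bounded
by the fixed divisor of $V_1$ plus the divisor of zeros of $e_1$. By Lemma
\ref{lem:fixed}, they have degree $O(t)$, and there is a nonzero section
$q$ of degree $O(t)$ such that $q\psi$ is regular. For $(v,w)\in\Gamma$,
the element $G=q(w-\psi v)e_1$ satisfies $GV_1\subset J$. By Lemma
\ref{lem:ann}, these elements span a space of dimension $O(t^m)$. The
kernel of $(v,w)\mapsto G$ is $\Gamma_\psi$, so the claim follows.

We use the claim twice. For $(v,w)\in\Gamma$ and $v'\in N$, condition
\eqref{eq:sym} gives $x_i^R(w-\psi v)v'\in J$ for all $i$. By
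\eqref{eq:R} and Lemma \ref{lem:dual}.(2), the space $V=N$ satisfies
\eqref{eq:boot}, with $t=\sqrt d$. So $\Gamma_\psi$ has codimension
$O(d^{m/2})$ in $\Gamma$, and its first projection has codimension
$O(d^{m-1})$ in $T$. This projection satisfies \eqref{eq:boot} by
\eqref{eq:sym}, now with $t=1$. The theorem follows. \qed

\section{Recovering the ambient variety and the bundle}\label{sect4}

\noindent In this section we place ourselves in the situation of Theorem
\ref{thm:var}. Objects attached to $(Y',\cO_{Y'}(1),E')$ and $s'$ carry a
prime.

\begin{nar}\label{nar2}
(1) By Theorem \ref{thm:rel}.(1), the given isomorphism induces an
isomorphism $T'/J'^1_d\to T/J^1_d$. Lift it to a linear map
$\phi:T'\to T$. The kernel and cokernel of $\phi$ have bounded dimension.

\smallskip\noindent (2) By Theorem \ref{thm:rel}.(2), for $v_i,w_i\in T'$
we have
\begin{equation}\label{eq:phi}
\sum v_iw_i\in J'\iff\sum\phi(v_i)\phi(w_i)\in J .
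\end{equation}

\smallskip\noindent (3) Fix a basis $u_0,\ldots,u_N$ of $S'_1$, and regard
$Y'$ as a subvariety of $\P^N$. The subscript $\eta$ denotes the stalk at
the generic point.
\end{nar}

\begin{theorem}\label{thm:amb}
There are isomorphisms $\gamma:Y\to Y'$ and $\chi:\gamma^*\cE'\to\cE$, and
a subspace $V\subset T'$ of bounded codimension, such that
$\phi(v)=\chi(\gamma^*v)$ for all $v\in V$.
\end{theorem}

The next two lemmas construct $\gamma$ and $\chi$ at the generic point.

\begin{lemma}\label{lem:gamma}
There are a dominant rational map $\gamma:Y\dashrightarrow Y'$ and a
subspace $W\subset M'^1_{d-1}$ of bounded codimension such that
\[
\phi(u_ih)=\gamma^*(u_i/u_0)\,\phi(u_0h)
\quad\mbox{for all $i$ and all $h\in W$}.
\]
\end{lemma}

\begin{proof}
Consider $\Gamma_i=\{(\phi(u_0h),\phi(u_ih))\mid h\in M'^1_{d-1}\}$. Its
first projection has codimension $O(d^{m-1})$ in $T$. It satisfies
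\eqref{eq:sym}, by \eqref{eq:phi} applied to the quadrics
\eqref{eq:quadric}. Theorem \ref{thm:sym} gives
$\psi_0=1,\psi_1,\ldots,\psi_N\in\C(Y)$ and a subspace $W$ of bounded
codimension on which $\phi(u_ih)=\psi_i\phi(u_0h)$. Put
$\gamma=(\psi_0:\cdots:\psi_N)$. By Lemma \ref{lem:fixed}.(2), this map is
given by sections of bounded degree. So the closure $Z\subset\P^N$ of its
image has bounded degree, by B\'ezout's theorem.

Let $f$ be a homogeneous polynomial of bounded degree $j$. By iteration,
\[
\phi(f(u)h)=f(\psi)\,\phi(u_0^jh)
\]
for all $h$ in a subspace of $M'^1_{d-j}$ of bounded codimension. Since
$\ker\phi$ has bounded dimension, it follows that $f$ vanishes on $Y'$ if
and only if it vanishes on $Z$. A projective variety is cut out as a set
by forms of degree at most its own degree \cite{M}. Hence $Z=Y'$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $W\subset M'^1_{d-1}$ have bounded codimension. Then there is a
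subspace $V\subset T'$ of bounded codimension with the following property.
If $\mathbb F\supset\C(Y')$ is a field and $\lambda:T'\to\mathbb F$ is a
$\C$-linear map with
\[
\lambda(u_ih)=(u_i/u_0)\,\lambda(u_0h)
\quad\mbox{for all $i$ and all $h\in W$},
\]
then $\lambda$ agrees on $V$ with a $\C(Y')$-linear map
$\cE'_\eta\to\mathbb F$.
\end{lemma}

\begin{proof}
Write $\cO=\cO_{Y'}$ and $\cM=\ker(S'_1\otimes\cO\to\cO(1))$. On
$Y'\times Y'$, the natural map $\cM\boxtimes\cO(-1)\to\cO_{Y'\times Y'}$
has the ideal of the diagonal as its image. Fix a surjection onto its
kernel from a bundle $\cZ\boxtimes\cO(-j)$. Twist by $p_2^*\cE'$ and push
forward by $p_1$. Since $d$ is large, we obtain an exact sequence of
vector bundles
\[
\cZ\otimes M'^1_{d-j}\to\cM\otimes M'^1_{d-1}\to\cO\otimes T'\to\cE'\to0 .
\]
Its dual
\[
0\to\cE'^*\to\cO\otimes T'^*\xrightarrow{\,\alpha\,}
\cM^*\otimes(M'^1_{d-1})^*\xrightarrow{\,\beta\,}
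\cZ^*\otimes(M'^1_{d-j})^*
\]
is exact as well. Put $\cK=\ker\beta\cap(\cM^*\otimes W^\perp)$ and
$\cL=\alpha^{-1}(\cK)$. Then we have an extension
\begin{equation}\label{eq:ext}
0\to\cE'^*\to\cL\to\cK\to0 .
\end{equation}

Let $c=\codim W$. The sheaf $\cK$ is the common kernel of a set of maps
$(\cM^*)^{\oplus c}\to\cZ^*$. Hence it is the kernel of a single map
$(\cM^*)^{\oplus c}\to(\cZ^*)^{\oplus c'}$, where
$c'=c\dim\Hom(\cM^*,\cZ^*)$. These maps are parametrized by vector spaces
that do not depend on $d$. By generic flatness, their kernels form a
bounded family of sheaves. Consequently $\dim\Hom(\cK,\cO)$ is bounded,
and Serre vanishing applies uniformly to give
\[
\Ext^1(\cK,\cE'^*)\cong
H^{m-1}\big(Y',\cK\otimes K_{Y'}\otimes E'(d)\big)^*=0 .
\]
Choose a splitting of \eqref{eq:ext}. It embeds $\cK$ in
$\cO\otimes T'^*$, and so defines a linear map $T'\to\Hom(\cK,\cO)$. Let
$V$ be its kernel, which has bounded codimension.

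The vectors $u_i-(u_i/u_0)u_0$ span $\cM_\eta$. So the hypothesis on
$\lambda$ means that $\lambda\in\cL_\eta\otimes_{\C(Y')}\mathbb F$. The
component of $\lambda$ in $\cK_\eta\otimes\mathbb F$ vanishes on $V$, and
the component in $\cE'^*_\eta\otimes\mathbb F$ is the required map.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:amb}.} Use Lemma \ref{lem:gamma}
to view $\C(Y')$ as a subfield of $\C(Y)$. Apply Lemma \ref{lem:split} to
the coordinates of $\phi$ in a basis of $\cE_\eta$. We obtain a subspace
$V$ of bounded codimension and a $\C(Y')$-linear map
$\chi:\cE'_\eta\to\cE_\eta$ that agrees with $\phi$ on $V$.

Since $\phi(V)$ has bounded codimension in $T$, there is
$0\ne g\in S_{d-a-1}$ with $S_1ge_l\subset\phi(V)$ for all $l$. The image
of $\chi$ has dimension at most $r$ over $\C(Y')$, so
$x_0ge_1,\ldots,x_0ge_r$ is a basis of it. It also contains $xge_1$ for
every $x\in S_1$, and therefore $x/x_0\in\C(Y')$. Thus $\gamma$ is
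birational and $\chi$ is bijective. We identify $\cE'_\eta$ with
$\cE_\eta$. Then $V$ is a subspace of both $T'$ and $T$, of codimension at
most a constant $c$ in each.

Let $y'\in Y'$ be a closed point with maximal ideal $\fm$, and let
$\mathcal F\subset\cE'_{y'}$ be the submodule generated by $V$. As $d$ is
large, $T'$ surjects onto $\cE'_{y'}/\fm^{c+1}\cE'_{y'}$. So
$\cE'_{y'}/(\mathcal F+\fm^{c+1}\cE'_{y'})$ has length at most $c$, and
Nakayama's lemma gives $\fm^c\cE'_{y'}\subset\mathcal F$. It follows that
$V$ generates $\cE'$ outside a finite set and that
$\dim\mathcal F/\fm\mathcal F$ is bounded. The same statements hold on
$Y$.

Suppose that an integral curve $C\subset Y$ meets the domain of $\gamma$
and is contracted to $y'$. An element of $V\cap\fm\mathcal F$ has the form
$\sum f_jv_j$ with $f_j\in\fm$ and $v_j\in V$, so it vanishes on $C$ as a
section of $\cE$. Hence the restriction of $T$ to $C$ has bounded
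dimension. But this dimension is at least $d-a+1$, because $E(a)$ is
globally generated. This contradiction shows that $\gamma$ contracts no
divisor, and the same argument applies to $\gamma^{-1}$.

Thus $\gamma$ is an isomorphism between open sets whose complements have
codimension at least two. After removing finitely many points, both
bundles are generated by $V$, so $\chi$ identifies them there. Since
$\det\cE$ and $\det\cE'$ are ample, $Y$ and $Y'$ are the projective
spectra of the same section ring. Hence $\gamma$ is an isomorphism, and
$\chi$ extends to an isomorphism of bundles. \qed

\section{Torelli theorems for zero loci}\label{sect5}

\noindent It remains to recover the section. We then pass from
infinitesimal variations to Hodge structures and give some applications.

\medskip\noindent{\bf Proof of Theorem \ref{thm:var}.} By Theorem
\ref{thm:amb}, we may assume that $Y'=Y$ and $\cE'=\cE$, and that $\phi$
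is the identity on a subspace $V\subset T$ of bounded codimension. The
spaces $J'^1_d$ and $J'^2_{2d}$ depend only on $(Y,\cE,s')$. So we may now
regard $J'$ as the Jacobian ideal of $s'$ in $M$, and \eqref{eq:phi} gives
\begin{equation}\label{eq:V2}
V^2\cap J'=V^2\cap J .
\end{equation}

We claim that $J'^1_d=J^1_d$. For a fixed integer $k\ge1$, put
\[
L=\{q\in S_k\mid q\,\Pi_{d-k-a}M^1_a\subset V\}.
\]
The codimension of $L$ is bounded independently of $k$. By Lemma
\ref{lem:fixed}, we can choose a bounded $k$ for which $L$ is nonzero and
has no fixed divisor. By \ref{nar}.(3) and repeated use of \eqref{eq:gen},
\[
\sum_{\pi\in\Pi_{d-k-a}}\pi M^1_a\,T=M^2_{2d-k}.
\]
Hence $B=\sum_\pi\pi M^1_aV$ has bounded codimension in $M^2_{2d-k}$, and
$LB\subset V^2$.

Let $v\in J'^1_d$, $q\in L$ and $e\in M^1_a$. The space
$W=\{g\in S_{d-k-a}\mid veg\in B\}$ has bounded codimension, and
$qveW\subset V^2\cap J'\subset J$. Lemma \ref{lem:ann} gives $qve\in J$.
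As $e$ is arbitrary, $qv\in J$ by Lemma \ref{lem:dual}.(3). By the
uniqueness in Lemma \ref{lem:low}, the rational vector field
$\theta=\theta(qv)/q$ is independent of $0\neq q\in L$. It is regular
because $L$ has no fixed divisor. So $v|_X=ds(\theta)$, that is,
$v\in J^1_d$. Since \eqref{eq:V2} is symmetric, the claim follows.

We finish with the argument of Mather--Yau \cite{MY} and Donagi \cite{D}.
By the claim and Theorem \ref{thm:rel}.(1),
\[
\fg s=J^1_d=\fg s' ,
\]
and this space contains $s$ and $s'$. Put $s_z=s+z(s'-s)$ for $z\in\C$.
The linear map $\fg\to J^1_d$, $D\mapsto Ds_z$, is bijective for $z=0$ and
$z=1$, hence for all but finitely many $z$. Choose a smooth path $z(t)$,
$0\le t\le1$, from $0$ to $1$ avoiding the exceptions. There is a smooth
family $D_t\in\fg$ with $\frac{d}{dt}s_{z(t)}=D_ts_{z(t)}$. Integrating it
gives a path $g_t$ in $\Aut(Y,\cE)$ with $g_ts=s_{z(t)}$. In particular
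$g_1s=s'$. \qed

\medskip\noindent{\bf Proof of Theorem \ref{thm:gen}.} We follow the usual
passage from variational to generic Torelli (cf. \cite{CDT},
\cite[\S1.1]{V}). Over a small open subset of $U\times U$, let $\alpha$ be
a flat isomorphism between the two rational local systems. Consider the
locus where $\alpha$ is an isomorphism of Hodge structures. By the theorem
of Cattani, Deligne and Kaplan \cite{CDK}, each irreducible germ of this
locus is a branch of an irreducible algebraic subvariety of $U\times U$.
Only countably many subvarieties arise in this way. Take $s$ outside the
closures of the first projections of those that do not dominate $U$.

If $H^n(X_s,\Q)\cong H^n(X_{s'},\Q)$, then $(s,s')$ lies on such a branch
$Z$, and $Z\to U$ is a submersion at a general point $(p,p')$. For a
tangent vector $(v,v')$ to $Z$ at that point, we have
$\alpha\nabla_v=\nabla_{v'}\alpha$, and $v$ can be any element of $T$.
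Thus $\alpha$ conjugates $\nabla(T)$ at $p$ into $\nabla(T)$ at $p'$. By
Theorem \ref{thm:rel}.(1), the spaces $\nabla(T)$ have constant dimension
$\dim T-\dim\fg$ on $U$. So the inclusion is an equality, and by
continuity the equality holds at $(s,s')$ too. Now apply Theorem
\ref{thm:var} with $Y'=Y$ and $E'=E$. \qed

\begin{corollary}\label{cor:ci}
Let $Y\subset\P^N$ be a smooth projective variety, let
$1\le r\le\dim Y-2$, and fix $c\ge0$. Suppose that
$d\le d_1,\ldots,d_r\le d+c$, where $d$ is sufficiently large. Among the
smooth complete intersections of multidegree $(d_1,\ldots,d_r)$ in $Y$,
and up to automorphisms of $Y$,
\begin{enumerate}
\item[$(i)$] every member is determined by its infinitesimal variation of
Hodge structure, and
\item[$(ii)$] a very general member is determined by the rational Hodge
structure on its middle cohomology.
\end{enumerate}
\end{corollary}

\begin{proof}
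Apply Theorems \ref{thm:var} and \ref{thm:gen} to the finitely many
bundles $E=\bigoplus_i\cO_Y(d_i-d)$.
\end{proof}

\begin{example}
Let $Y$ be an abelian variety or a Calabi--Yau manifold of dimension at
least three, and let $r=1$. The variable cohomology of $X$ then involves
only degrees divisible by $d$. The same phenomenon blocks the symmetrizer
lemma in $\P^m$ when $d$ divides $m+1$ (cf. \cite{V}), but here it occurs
for every $d$. Corollary \ref{cor:ci} gives the generic Torelli theorem
for all large $d$.
\end{example}

\begin{example}
Let $E$ be any vector bundle of rank two on $\P^4$, for instance the
Horrocks--Mumford bundle. For large $d$, a very general surface cut out by
a section of $E(d)$ is determined among all such smooth surfaces, up to
projective equivalence, by its second rational cohomology as a Hodge
structure.
\end{example}

\section{Further remarks and open problems}\label{sect6}

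\noindent We end with two limitations of the results.

\medskip\noindent\textsf{Effective bounds.} We have not estimated $d_0$.
Our value depends on the constant $a$, on Hilbert polynomials, and on the
uniform Serre vanishing in Lemma \ref{lem:split}. For hypersurfaces in
projective space, the generic Torelli theorem has at most finitely many
exceptions over all dimensions \cite{V}. This suggests the following
question.

\begin{problem}
Suppose that $E$ is globally generated. Does Theorem \ref{thm:gen} hold
for $d\ge d_0$, with $d_0$ depending only on $\dim Y$?
\end{problem}

\noindent\textsf{Other ways of being positive.} We twist a fixed bundle by
powers of a single line bundle. This is narrower than Green's notion of a
sufficiently ample line bundle. It also omits complete intersections whose
degrees are far apart. In the latter case the summands of $T$ can have
different orders of magnitude, and a subspace of small relative
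codimension can miss one of them entirely.

\begin{problem}
Does Corollary \ref{cor:ci} hold on every smooth projective variety $Y$ as
soon as all the $d_i$ are large?
\end{problem}

\end{document}
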